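\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\scrw}{\mathscr{W}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\pt}{\{x_0\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Whitehead's theorem with one wild point]{Whitehead's theorem holds for finite-dimensional continua with one wild point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be continua of dimension at most $d<\infty$, each locally contractible except possibly at one point. We prove that a map $X\to Y$ inducing isomorphisms on $\pi_1,\dots,\pi_d$ is a homotopy equivalence. Karimov and Repov\v{s} asked for this conclusion for one-point compactifications of polyhedra, under the stronger hypothesis that the map induces isomorphisms on all Hawaiian groups. We also answer their companion question in infinite dimensions, in the negative, by constructing a noncontractible one-point compactification of a connected polyhedron whose infinite-dimensional Hawaiian group is trivial.
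\end{abstract}

\maketitle

\section{Introduction}

A map between connected polyhedra of dimension at most $d$ is a homotopy equivalence as soon as it induces isomorphisms on $\pi_1,\dots,\pi_d$ \cite{Whitehead}. The proof builds an inverse one simplex at a time. It breaks down if local contractibility fails at even one point, because the choices made on simplices approaching that point need not shrink. Many of the basic spaces of wild topology have just one such point:
\begin{enumerate}
\item shrinking wedges of finite connected complexes of bounded dimension, such as the earring $\bbe_n$ formed from a sequence of $n$-spheres \cite{BM,EK};
\item quotients $M/C$ of a compact connected manifold by a nonempty closed set, such as $S^3$ modulo the Case--Chamberlin continuum, whose fundamental group is uncountable (see \cite{EKR});
\item reduced suspensions of finite-dimensional compacta that are locally contractible away from the basepoint.
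\end{enumerate}
In infinite dimensions one wild point does destroy the theorem. Karimov and Repov\v{s} \cite{KR} constructed a noncontractible one-point compactification of a polyhedron with trivial homotopy groups. They asked whether the theorem is restored by the \emph{Hawaiian groups} $\mch_n(X,x_0)$, which consist of the based homotopy classes of maps $\bbe_n\to X$ and thus record convergence at $x_0$. They also defined a group $\mch_\infty(X,x_0)$, using a shrinking wedge with infinitely many spheres of each positive dimension. Their questions concern a based map $f$ between one-point compactifications of polyhedra, each based at its point at infinity.
\begin{itemize}
\item \cite[Problem 5.2]{KR}. If the polyhedra are finite-dimensional and $\mch_n(f)$ is an isomorphism for every $n\in\bbn$, is $f$ a homotopy equivalence?
\item \cite[Problem 5.3]{KR}. If the polyhedra are connected and $\mch_\infty(f)$ is an isomorphism, is $f$ a homotopy equivalence?
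\end{itemize}
We settle both. In the first problem the compactifications must be taken to be connected, since the groups involved do not see components that miss the basepoint.

The closest earlier results that we know of are of two kinds. The fundamental group determines the homotopy type of a Peano continuum that is one-dimensional, by Eda \cite{Eda}, or planar, by Kent \cite{Kent}. These theorems allow arbitrary wild sets but rest on methods special to those settings. The Whitehead theorems of shape theory \cite{MS} and of proper homotopy theory \cite{Brown} hold in all finite dimensions, but they assume isomorphisms on pro-groups or on groups at infinity. Our main result assumes nothing about the behavior of the map near the wild point.

\begin{theorem}\label{mainthm}
Let $X$ and $Y$ be continua of dimension at most $d<\infty$ that are locally contractible at every point except possibly $x_0\in X$ and $y_0\in Y$. If $f:X\to Y$ induces isomorphisms on $\pi_n$ for $1\leq n\leq d$, then $f$ is a homotopy equivalence. If also $f(x_0)=y_0$, then $f$ is a based homotopy equivalence.
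\end{theorem}

Since $\pi_n$ is a natural retract of $\mch_n$, the first problem has a positive answer, and only finitely many ordinary homotopy groups are needed for it.

\begin{corollary}\label{hawaiian}
Let $P$ and $P^*$ be connected spaces that are one-point compactifications of finite-dimensional locally finite polyhedra. A based map $P\to P^*$ inducing isomorphisms on $\mch_n$ for all $n\geq1$ is a based homotopy equivalence.
\end{corollary}

The example in \cite{KR} does not decide the second problem, since it is shown there to have $\mch_\infty\neq0$. We give one that does.

\begin{theorem}\label{counter}
There is a connected locally finite polyhedron whose one-point compactification $P$ is not contractible and has $\mch_\infty(P,\infty)=0$. Consequently, a based map $(P,\infty)\to([0,\infty],\infty)$ induces an isomorphism on $\mch_\infty$ without being a homotopy equivalence.
\end{theorem}

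Our method comes from the work of Brazas and Gillespie on reduced suspensions \cite{BG}. They study a loop or a null-homotopy on the open set where it misses the basepoint. This set breaks into pieces whose images cluster at the basepoint, so the pieces can be modified separately and then reassembled. We apply the same idea to a homotopy that deforms an infinite sum of small discs. The new step is to insert loops between the discs so that no two discs can lie in the same piece. Almost every disc then acquires a small deformation of its own (Proposition \ref{wildcase}). Suitable loops exist when the fundamental group is uncountable. When it is countable, we show that the space is locally simply connected and use homology instead.

\section{Notation and Preliminaries}

A \emph{continuum} is a nonempty compact connected metric space, and dimension means covering dimension. Homology is singular homology with integer coefficients. We write $I=[0,1]$, use $\alpha\cdot\beta$ and $\alpha^-$ for the concatenation and reversal of paths, and require homotopies of paths to fix endpoints. A map is \emph{essential in $U$} if it is not null-homotopic in $U$.

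We borrow two terms from \cite{BG}. A countable family of maps \emph{clusters at} $x_0$ if each neighborhood of $x_0$ contains all but finitely many of the images. A loop $e$ based at $x_0$ is \emph{irreducible} if $e^{-1}(x_0)=\{0,1\}$.

Suppose that maps $s_j:I^n\to X$, $j\in\bbn$, cluster at $x_0$ and send $\{0,1\}\times I^{n-1}$ to $x_0$. Then $\prod_j s_j:I^n\to X$ denotes the map that is a rescaled copy of $s_j$ on $[1-\frac1j,1-\frac1{j+1}]\times I^{n-1}$ and sends $\{1\}\times I^{n-1}$ to $x_0$. If $N$ is a countable locally finite simplicial complex, $N^+$ is its one-point compactification, based at $\infty$. A map or homotopy defined on $N$ extends to a based one on $N^+$ exactly when its restrictions to the simplices cluster at the basepoint.

\begin{lemma}\label{collapse}
Let $F:I^m\to X$ be a map to a metric space, let $x_0\in X$, and put $O=I^m\setminus F^{-1}(x_0)$.
\begin{enumerate}
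\item If $\Omega$ is a union of components of $O$, then the function $F_\Omega$ equal to $F$ on $\Omega$ and to $x_0$ elsewhere is continuous.
\item If $U$ is an open neighborhood of $x_0$, then $F$ maps all but finitely many components of $O$ into $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $O$ are open. Hence $\Omega$ is open and $F$ maps its frontier t o $x_0$, which gives (1). The compact subset $F^{-1}(X\setminus U)$ of $O$ meets only finitely many components, which gives (2).
\end{proof}

\subsection{Continua with one wild point}

\begin{definition}
Let $\scrw$ be the class of based finite-dimensional continua $(X,x_0)$ that are locally contractible at each point $x\neq x_0$. This means that every neighborhood $U$ of $x$ contains a neighborhood of $x$ that is contractible in $U$.
\end{definition}

\begin{remark}\label{countable}
Let $(X,x_0)\in\scrw$. A continuum cannot fail to be locally connected at just one point \cite[Chapter V]{Nadler}, so $X$ is a Peano continuum and is locally path connected. Every open subset of $X\setminus\pt$ is finite-dimensional and locally contractible, hence an ANR \cite[Chapter V]{Hu}. Being separable, it has the homotopy type of a countable CW complex \cite{Milnor}. It therefore has countably many components, countable homology groups, and countably many homotopy classes of paths between any two points. If $V$ is an open neighborhood of $x_0$, excision shows that
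\[H_n(X,V)\cong H_n(X\setminus\pt,V\setminus\pt)\]
is countable for every $n$.
\end{remark}

\begin{lemma}\label{localimage}
If $(X,x_0)\in\scrw$ and $\pi_1(X,x_0)$ is uncountable, then $\pi_1(V,x_0)$ has uncountable image in $\pi_1(X,x_0)$ for every neighborhood $V$ of $x_0$.
\end{lemma}

\begin{proof}
We may take $V$ to be open and connected. Choose one point in each component of $V\setminus\pt$, and join it to $x_0$ by a path in $V$. Any loop at $x_0$ is homotopic to a finite concatenation of paths in $V$ and paths in $X\setminus\pt$ that meet at chosen points. There are countably many classes of paths in $X\setminus\pt$ between chosen points. Thus $\pi_1(X,x_0)$ is generated by the image of $\pi_1(V,x_0)$ and a countable set.
\end{proof}

\begin{lemma}\label{cylinder}
Let $f:(X,x_0)\to(Y,y_0)$ be a map between members of $\scrw$. The reduced mapping cylinder $Z$ of $f$, based at the image of $x_0$, belongs to $\scrw$.
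\end{lemma}

\begin{proof}
The space $Z$ is a connected Hausdorff quotient of a compact metric space, so it is a continuum. The complement of its basepoint is the union of $(X\setminus\pt)\times[0,1)$ and $Y\setminus\{y_0\}$, so $Z$ is finite-dimensional by the countable sum theorem. It is locally contractible at points of the first set. By compactness, a point $y\in Y\setminus\{y_0\}$ has a neighborhood base of sets $W\cup\big(f^{-1}(W)\times(1-\epsilon,1)\big)$ with $W$ open in $Y\setminus\{y_0\}$. Such a set deformation retracts to $W$, so $Z$ is locally contractible at $y$.
\end{proof}

\begin{lemma}\label{dominate}
Let $(Y,y_0)\in\scrw$ with $\dim Y\leq d$. There are a countable locally finite simplicial complex $N$ of dimension at most $d$ and based maps $\alpha:Y\to N^+$ and $\beta:N^+\to Y$ such that $\beta\alpha$ is based homotopic to the identity.
\end{lemma}

\begin{proof}
Embed $Y$ in some $\bbr^m$ with $y_0=0$. The ANR $Y_0=Y\setminus\{0\}$ is closed in $\bbr^m\setminus\{0\}$, so there is a retraction $r:G\to Y_0$ from an open neighborhood $G$ of $Y_0$ in $\bbr^m\setminus\{0\}$. After shrinking $G$, we have $|r(z)-z|<|z|/2$ on $G$. In particular, $G$ is bounded. Triangulate $\bbr^m\setminus\{0\}$ so finely that every simplex meeting $Y_0$ lies in $G$, and let $L$ be the union of these simplices. Then $L\cup\{0\}=L^+$, the simplices of $L$ cluster at $0$, and $r$ extends to a retraction $L^+\to Y$.

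Let $N$ be the $d$-skeleton of $L$. For a simplex $\sigma$ with $\dim\sigma>d$, any map from a closed subset of a compactum of dimension at most $d$ to the sphere $\partial\sigma$ extends over the compactum \cite[Theorem VI 4]{HW}. Apply this to the simplices of $L$ in order of decreasing dimension, using straight-line homotopies. The inclusion $Y_0\to L$ is deformed to a map $\alpha:Y_0\to N$, and each point stays in the smallest simplex that contains it. Since the simplices cluster at $0$, the deformation extends over $y_0$. Take $\beta=r|_{N^+}$.
\end{proof}

\subsection{Locally compressible pairs}

In this subsection and the next, $X$ is a closed subspace of $Z$, and both $(X,x_0)$ and $(Z,x_0)$ belong to $\scrw$.

\begin{definition}
Let $U\subseteq Z$. A map $s:(I^n,\partial I^n)\to(U,U\cap X)$ is \emph{compressible in $U$} if it is homotopic in $U$, relative to $\partial I^n$, to a map into $X$. The pair $(Z,X)$ is \emph{locally $n$-compressible} if every neighborhood $U$ of $x_0$ in $Z$ contains a neighborhood $V$ of $x_0$ such that all maps $(I^n,\partial I^n)\to(V,V\cap X)$ are compressible in $U$.
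\end{definition}

Local path connectivity of $Z$ makes the pair locally $0$-compressible. For $X=\pt$, the definition is the usual local $n$-connectedness condition in degree $n$; compare the sequential formulation in \cite{Brazas}. We say that $Z$ is \emph{locally simply connected at} $x_0$ if $(Z,\pt)$ is locally $1$-compressible.

\begin{remark}\label{testsequence}
Suppose that $n\geq1$ and that $(Z,X)$ is not locally $n$-compressible. Then there are an open neighborhood $U$ of $x_0$ and maps $s_j:(I^n,\partial I^n)\to(U,U\cap X)$ that cluster at $x_0$, none of which is compressible in $U$. Compressibility is unaffected by homotopies of maps of pairs, and $X$ is locally path connected at $x_0$. By the homotopy extension property, we may therefore assume the following without losing the clustering. If $n=1$, each $s_j$ sends both endpoints to $x_0$. If $n\geq2$, each $s_j$ sends every face other than $I^{n-1}\times\{0\}$ to $x_0$, and so represents a nontrivial element of $\pi_n(U,U\cap X,x_0)$. We call such a sequence a \emph{bad sequence in $U$}.
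\end{remark}

The next lemma follows the pattern of the proper Whitehead theorem \cite{Brown}. It uses the simplexwise control on homotopy extensions that is exploited in \cite{BG}.

\begin{lemma}\label{compress}
Suppose that $(Z,X)$ is $d$-connected and is locally $n$-compressible for all $n\leq d$. If $N$ is a countable locally finite simplicial complex with $\dim N\leq d$, then every based map $\beta:N^+\to Z$ is based homotopic to a map into $X$.
\end{lemma}

\begin{proof}
Assume inductively that $\beta$ sends the $(n-1)$-skeleton of $N$ into $X$, where $0\leq n\leq d$, and list the $n$-simplices as $\sigma_1,\sigma_2,\dots$. Each $\beta|_{\sigma_i}$ is compressible in $Z$. Let $r_i$ be the infimum of the radii of balls about $x_0$ in which it is compressible, and choose a compressing homotopy within radius $r_i+1/i$. The maps $\beta|_{\sigma_i}$ cluster at $x_0$, so $r_i\to0$ by local compressibility. Hence the chosen homotopies cluster at $x_0$.

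Extend them to $N\times I$ using a retraction onto $N\times\{0\}\cup N^{(n)}\times I$ that sends $\tau\times I$ into itself for each simplex $\tau$; see the proof of \cite[Proposition 0.16]{Hatcher}. The image of $\tau\times I$ lies in the union of $\beta(\tau)$ and the images of the homotopies chosen on the $n$-dimensional faces of $\tau$. Since $N$ is locally finite, these images cluster at $x_0$. So the homotopy extends over $\infty$, which completes the inductive step.
\end{proof}

\subsection{Counting homotopy classes}

The following Baire category argument is due, for fundamental groups, to Pawlikowski \cite{Paw}. We identify subsets of $\bbn$ with points of the Cantor space $2^{\bbn}$.

\begin{lemma}\label{baire}
Let $\mathcal M$ be a Polish space and let $S\mapsto s_S$ be a continuous map $2^{\bbn}\to\mathcal M$ whose image meets only countably many path components. For all sufficiently large $i$, there is a set $S$ with $i\notin S$ such that $s_S$ and $s_{S\cup\{i\}}$ lie in the same path component.
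\end{lemma}

\begin{proof}
Path components of $\mathcal M$ are analytic, so their preimages in $2^{\bbn}$ have the Baire property \cite[Theorem 21.6]{Kechris}. One of these countably many preimages, say $E$, is comeager in a basic open set specified by the first $m$ coordinates. For $i>m$, changing the $i$-th coordinate is a homeomorphism of that open set. Hence $E$ meets its image under this change.
\end{proof}

We will take $\mathcal M$ to be a space of based loops in an open set $U\subseteq Z$, or the space of representatives of $\pi_n(U,U\cap X,x_0)$, with the compact-open topology. Both are Polish, and their path components are the homotopy classes.

\begin{corollary}\label{smalltrivial}
Let $U$ be an open neighborhood of $x_0$ in $Z$. Let $G$ be $\pi_1(U,x_0)$, or $\pi_n(U,U\cap X,x_0)$ with $n\geq2$. Suppose that $s_1,s_2,\dots$ represent elements of $G$ and cluster at $x_0$. For $S\subseteq\bbn$, let $s_S$ be obtained from $\prod_js_j$ by making the factors with $j\notin S$ constant. If the maps $s_S$ represent only countably many elements of $G$, then $[s_i]$ is trivial for all large $i$.
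\end{corollary}

\begin{proof}
The map $S\mapsto s_S$ is continuous because the $s_j$ cluster at $x_0$. If $i\notin S$, then $[s_S]=uv$ and $[s_{S\cup\{i\}}]=u[s_i]v$ for some $u,v\in G$. Now apply Lemma \ref{baire}.
\end{proof}

\section{Deforming small discs}

We now derive local compressibility from global information. The first case uses no induction on the degree.

\begin{proposition}\label{wildcase}
Let $X$ be closed in $Z$, with $(X,x_0),(Z,x_0)\in\scrw$. Suppose that $\pi_1(X,x_0)$ is uncountable and injects into $\pi_1(Z,x_0)$. If $n\geq1$ and $\pi_n(Z,X,x_0)$ is trivial, then $(Z,X)$ is locally $n$-compressible.
\end{proposition}

\begin{proof}
Suppose that $s_1,s_2,\dots$ is a bad sequence in $U$. Put $\epsilon_j(t)=s_j(t,0,\dots,0)$, which is a loop at $x_0$. Choose a countable set $Q_j\subseteq I^n$ containing one point from each component of $I^n\setminus s_j^{-1}(x_0)$. For $p\in Q_j$, let $a_{j,p}$ be the image under $s_j$ of the segment from the origin to $p$. For $i<j$, let $E_{ij}\subseteq\pi_1(Z,x_0)$ be the set of all classes
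\[[a_{i,p}\cdot\gamma\cdot a_{j,q}^-],\]
where $p\in Q_i$, $q\in Q_j$, and $\gamma$ is a path in $Z\setminus\pt$ from $s_i(p)$ to $s_j(q)$. Each $E_{ij}$ is countable by Remark \ref{countable}.

We choose loops $h_1,h_2,\dots$ in $X$, based at $x_0$, such that $h_j$ lies within distance $1/j$ of $x_0$ and
\begin{equation}\label{avoid}
[\epsilon_i\cdot h_i\cdot\epsilon_{i+1}\cdot h_{i+1}\cdots\epsilon_{j-1}\cdot h_{j-1}]\notin E_{ij}\qquad\text{whenever }i<j.
\end{equation}
Once $h_1,\dots,h_{j-2}$ are chosen, the conditions for this $j$ exclude only countably many values of $[h_{j-1}]$ in $\pi_1(Z,x_0)$. By Lemma \ref{localimage} and the injectivity hypothesis, arbitrarily small loops in $X$ realize uncountably many values. So the choice can be made.

Regard $h_j$ as a map on $I^n$ that depends only on the first coordinate. Let $s:(I^n,\partial I^n)\to(Z,X)$ be the infinite product of the sequence $s_1,h_1,s_2,h_2,\dots$. Write $B_j\subseteq I^n$ for the slab that carries $s_j$. Note that $s$ maps the complement of $\bigcup_jB_j$ into $X$. Since $\pi_n(Z,X,x_0)$ is trivial, $s$ is compressible in $Z$. Identifying $I^n$ with the bottom face of $I^{n+1}$, we obtain an extension $F:I^{n+1}\to Z$ of $s$ that maps all the other faces into $X$.

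Let $O=I^{n+1}\setminus F^{-1}(x_0)$, and let $O_j$ be the union of the components of $O$ that meet $B_j$. We claim that the sets $O_j$ are pairwise disjoint. If $O_i$ meets $O_j$ with $i<j$, there is a path $\delta$ in $O$ from $B_i$ to $B_j$. After extending $\delta$ inside $O\cap B_i$ and $O\cap B_j$, we may assume that its endpoints are the copies of some $p\in Q_i$ and $q\in Q_j$. Consider two paths in $I^{n+1}$ from the origin of $B_i$ to the origin of $B_j$. The first is the straight segment. The second goes straight to $p$, follows $\delta$, and goes straight from $q$ to the origin of $B_j$. These paths are homotopic, so applying $F$ gives
\[[\epsilon_i\cdot h_i\cdots\epsilon_{j-1}\cdot h_{j-1}]=[a_{i,p}\cdot(F\circ\delta)\cdot a_{j,q}^-]\in E_{ij}.\]
This contradicts \eqref{avoid} and proves the claim.

By the claim and Lemma \ref{collapse}(2), there is an $i$ with $F(O_i)\subseteq U$. The map $F_{O_i}$ of Lemma \ref{collapse}(1) takes $I^{n+1}$ into $U$. It agrees with $s_i$ on $B_i$ and is constant on each $B_j$ with $j\neq i$. On the rest of $\partial I^{n+1}$ it takes values in $X$, since $F$ does. The closure of $\partial I^{n+1}\setminus B_i$ is an $n$-ball with the same boundary as $B_i$, and $F_{O_i}$ maps it into $X$. Thus $s_i$ is compressible in $U$, a contradiction.
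\end{proof}

We turn to countable fundamental groups. A Peano continuum with countable fundamental group is known to be semilocally simply connected \cite{Shelah,Paw}. We need more than this, namely that small loops have \emph{small} null-homotopies. The implication fails in general, as the cone over $\bbe_1$ shows, but we will prove it for members of $\scrw$.

\begin{lemma}\label{cut}
Let $W$ be an open neighborhood of $x_0$ in a metric space $X$. Let $e$ be an irreducible loop in $W$ that is null-homotopic in $X$, and let $a$ be the restriction of $e$ to $[0,1/2]$. Then $e$ is homotopic in $W$ to $a\cdot c\cdot a^-$ for some loop $c$ in $W\setminus\pt$.
\end{lemma}

\begin{proof}
Let $F:I^2\to X$ restrict to $e$ on the bottom side and send the other three sides to $x_0$. Let $\Omega$ be the component of $I^2\setminus F^{-1}(x_0)$ that contains $(0,1)\times\{0\}$. Replacing $F$ by $F_\Omega$, we may assume that the compact set $K=F^{-1}(X\setminus W)$ lies in $\Omega$. Since $\Omega$ is open and connected, it contains a compact connected polygonal surface $R$ that is a neighborhood of $K$ and meets $\partial I^2$ in a single segment $[u,v]\times\{0\}$, where $0<u<1/2<v<1$.

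The boundary circle of $R$ containing this segment is completed by an arc $\delta$ in $\Omega$ from $(u,0)$ to $(v,0)$. This arc cuts $I^2$ into two closed discs, one of which contains $R$. The other disc misses $K$, so $F$ maps it into $W$. Therefore $F\circ\delta$ is a path in $W\setminus\pt$, and the loop $e|_{[0,u]}\cdot(F\circ\delta)\cdot e|_{[v,1]}$ is null-homotopic in $W$. Take $c=e|_{[1/2,v]}\cdot(F\circ\delta)^-\cdot e|_{[u,1/2]}$.
\end{proof}

In the next proof we insert loops along a ray. This device is familiar from the study of $\varprojlim^1$ for towers of countable groups \cite{Geoghegan}. For local simple connectivity of Euclidean space modulo a continuum, see \cite{Shrikhande}.

\begin{proposition}\label{lc1}
If $(X,x_0)\in\scrw$ and $\pi_1(X,x_0)$ is countable, then $X$ is locally simply connected at $x_0$.
\end{proposition}

\begin{proof}
By Corollary \ref{smalltrivial}, applied with the whole space as the open set, there is a neighborhood $V_0$ of $x_0$ in which every loop at $x_0$ is null-homotopic in $X$.

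It suffices to prove that, for each open neighborhood $U$ of $x_0$, all sufficiently small \emph{irreducible} loops are null-homotopic in $U$. Indeed, the irreducible subloops of any loop at $x_0$ cluster at $x_0$. If the loop is small enough, we can then choose null-homotopies of these subloops that lie in $U$ and cluster at $x_0$, just as in Lemma \ref{compress}. They assemble to a null-homotopy of the loop in $U$.

So suppose that there are irreducible loops in $U\cap V_0$ that cluster at $x_0$ and are essential in $U$. Apply Lemma \ref{cut} to them, taking for $W$ smaller and smaller balls in $U$. We obtain loops $c_1,c_2,\dots$ in $U\setminus\pt$ that cluster at $x_0$, are essential in $U$, and are null-homotopic in $X$.

Let $W\subseteq U$ be an open ball about $x_0$. We claim that only finitely many components of $W\setminus\pt$ contain one of the $c_i$. Choose $\epsilon>0$ less than the radius of $W$, and let $C$ be a component containing some $c_i$. If $C$ lies in the open $\epsilon$-ball about $x_0$, then $C$ is open and closed in $X\setminus\pt$. In that case $X$ retracts onto $C\cup\pt\subseteq U$, so $c_i$ is null-homotopic in $U$, which is false. Hence, for all large $i$, the component containing $c_i$ meets the set of points at distance $\epsilon$ from $x_0$. That set is compact and meets only finitely many components, proving the claim.

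Choose open balls $W_1\supseteq W_2\supseteq\cdots$ about $x_0$, with radii tending to zero and $W_1\subseteq U\cap V_0$. Using the claim and a diagonal argument, pass to a subsequence such that $c_i$ and $c_{i+1}$ lie in the same component of $W_i\setminus\pt$ for every $i$. Join their basepoints by a path $\rho_i$ in that component. For $S\subseteq\bbn$, let $c_i^S$ be $c_i$ if $i\in S$ and the constant loop otherwise. The infinite concatenation
\[\rho_S=c_1^S\cdot\rho_1\cdot c_2^S\cdot\rho_2\cdots\]
is a path in $W_1$ from $c_1(0)$ to $x_0$ that meets $x_0$ only at its end. Thus $e_S=\rho_\emptyset^-\cdot\rho_S$ is an irreducible loop in $U\cap V_0$, and it depends continuously on $S$.

By Lemma \ref{cut}, each $e_S$ is homotopic in $U$ to $\rho_\emptyset^-\cdot c\cdot\rho_\emptyset$ for some loop $c$ in $U\setminus\pt$. By Remark \ref{countable}, the loops $e_S$ therefore represent only countably many elements of $\pi_1(U,x_0)$. Lemma \ref{baire} gives an $S$ and an $i\notin S$ with $[e_S]=[e_{S\cup\{i\}}]$. These two loops differ only by the insertion of $c_i$. Hence $c_i$ is null-homotopic in $U$, a contradiction.
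\end{proof}

The proof of the last proposition in this section includes a form of the relative Hurewicz theorem for inverse systems; compare \cite[Chapter II, \S4]{MS}.

\begin{proposition}\label{tamecase}
Let $X$ be closed in $Z$, with $(X,x_0),(Z,x_0)\in\scrw$. Suppose that $X$ and $Z$ are locally simply connected at $x_0$ and that $H_n(Z,X)$ is countable for all $n\leq d$. Then $(Z,X)$ is locally $n$-compressible for all $n\leq d$.
\end{proposition}

\begin{proof}
For $n=1$, this follows from Remark \ref{testsequence} and the local simple connectivity of $Z$. Let $2\leq n\leq d$, and assume the result in lower degrees. Suppose that $s_1,s_2,\dots$ is a bad sequence in $U$. Choose open neighborhoods
\[V\subseteq U_1\subseteq\cdots\subseteq U_{n-1}=U\]
of $x_0$ in $Z$ with the following properties. The set $V$ is connected. Loops at $x_0$ in $V$ are null-homotopic in $U_1$, and those in $V\cap X$ are null-homotopic in $U_1\cap X$. For $2\leq k\leq n-1$, every map $(I^k,\partial I^k)\to(U_{k-1},U_{k-1}\cap X)$ is compressible in $U_k$.

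Let $A$ be the component of $x_0$ in $V\cap X$. It is open in $X$. The exact sequences
\[H_n(X,A)\to H_n(Z,A)\to H_n(Z,X),\qquad H_{n+1}(Z,V)\to H_n(V,A)\to H_n(Z,A),\]
together with Remark \ref{countable}, show that $H_n(V,A)$ is countable.

Take a based CW approximation $(B_0,C_0)\to(V,A)$. Attach $2$-cells to $C_0$, and further $2$-cells to $B_0$, to form a pair $(B_1,C_1)$ of simply connected complexes. The map extends to $(B_1,C_1)\to(U_1,U_1\cap X)$. Now let $2\leq k\leq n-1$, and suppose that we have a $(k-1)$-connected pair of simply connected complexes $(B_{k-1},C_{k-1})$ mapping to $(U_{k-1},U_{k-1}\cap X)$. For each element of $\pi_k(B_{k-1},C_{k-1})$, attach a $(k+1)$-ball to $B_{k-1}$ along one hemisphere by a cellular representative, and add the other hemisphere to $C_{k-1}$. Call the result $(B_k,C_k)$. Compressing homotopies extend the map to $(B_k,C_k)\to(U_k,U_k\cap X)$.

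The complex $B_k$ deformation retracts to $B_{k-1}$, and $C_k$ is obtained from $C_{k-1}$ by attaching $k$-cells, so both are simply connected. For $j\leq k$, the map $\pi_j(B_{k-1},C_{k-1})\to\pi_j(B_k,C_k)$ is onto, by the exact sequence of the triple $(B_k,C_k,C_{k-1})$. It is also trivial, by construction. Hence $(B_k,C_k)$ is $k$-connected.

At the last stage, the relative Hurewicz theorem gives $\pi_n(B_{n-1},C_{n-1})\cong H_n(B_{n-1},C_{n-1})$. By naturality, the homomorphism $\pi_n(V,A,x_0)\to\pi_n(U,U\cap X,x_0)$ factors through $H_n(B_0,C_0)\cong H_n(V,A)$. It therefore has countable image. After finitely many terms are discarded, all the $s_j$ map into $(V,A)$, and so do all the products $s_S$. Corollary \ref{smalltrivial} now says that $[s_i]$ is trivial for large $i$, a contradiction.
\end{proof}

\section{Weak equivalences are homotopy equivalences}

\begin{lemma}\label{rightinverse}
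Let $(X,x_0),(Y,y_0)\in\scrw$ with $\dim Y\leq d$ and $d\geq1$. If a based map $f:X\to Y$ induces isomorphisms on $\pi_n$ for $1\leq n\leq d$, then there is a based map $g:Y\to X$ such that $fg$ is based homotopic to the identity.
\end{lemma}

\begin{proof}
Let $Z$ be the reduced mapping cylinder of $f$, and write $x_0$ for its basepoint. Then $(Z,x_0)\in\scrw$ by Lemma \ref{cylinder}. The space $X$ is closed in $Z$, the pair $(Z,X)$ is $d$-connected, and $\pi_1(X,x_0)\to\pi_1(Z,x_0)$ is an isomorphism.

The pair $(Z,X)$ is locally $n$-compressible for all $n\leq d$. If $\pi_1(X,x_0)$ is uncountable, this is Proposition \ref{wildcase}. Otherwise, $X$ and $Z$ are locally simply connected at $x_0$ by Proposition \ref{lc1}. Since $H_n(Z,X)=0$ for $n\leq d$, Proposition \ref{tamecase} then applies.

Take $\alpha:Y\to N^+$ and $\beta:N^+\to Y$ from Lemma \ref{dominate}. By Lemma \ref{compress}, $\beta$ is based homotopic in $Z$ to a map $\beta':N^+\to X$. Composing with the retraction $Z\to Y$ gives a based homotopy $f\beta'\simeq\beta$. Hence $g=\beta'\alpha$ satisfies $fg\simeq\beta\alpha\simeq\mathrm{id}_Y$.
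\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $d=0$, both spaces are points, so let $d\geq1$. Suppose first that $f(x_0)=y_0$, and let $g$ be given by Lemma \ref{rightinverse}. Then $g$ also induces isomorphisms on $\pi_n$ for $n\leq d$. A second application of the lemma gives a based map $f':X\to Y$ with $gf'\simeq\mathrm{id}_X$. Now $f\simeq fgf'\simeq f'$, so $gf\simeq\mathrm{id}_X$. All of these homotopies are based.

Suppose instead that $f(x_0)\neq y_0$. Then $Y$ is locally contractible at $f(x_0)$, and $Y$ is path connected. So there are an open neighborhood $W$ of $f(x_0)$ and a homotopy $H:W\times I\to Y$ from the inclusion to the constant map at $y_0$. Choose $\psi:X\to I$ with $\psi(x_0)=1$ and with closed support in $f^{-1}(W)$. The map equal to $H(f(x),\psi(x))$ on $f^{-1}(W)$ and to $f$ elsewhere is based and is homotopic to $f$. The first case applies to it.
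\end{proof}

\begin{proof}[Proof of Corollary \ref{hawaiian}]
Based at infinity, $P$ and $P^*$ belong to $\scrw$. The sphere $S^n$ is a based retract of $\bbe_n$, so the function $\pi_n(f)$ is a retract of the function $\mch_n(f)$. A retract of a bijection is a bijection. Thus Theorem \ref{mainthm} applies.
\end{proof}

The same propositions show that a wild point is always visible in low degrees.

\begin{corollary}
If $(X,x_0)\in\scrw$ has dimension $d$, then either $X$ is an ANR or $\pi_n(X,x_0)$ is uncountable for some $n\leq d$.
\end{corollary}

\begin{proof}
Suppose that $d\geq1$ and that these groups are countable. Then $X$ has a CW approximation with countable $d$-skeleton, so $H_n(X)$ is countable for $n\leq d$. By Propositions \ref{lc1} and \ref{tamecase}, the pair $(X,\pt)$ is locally $n$-compressible for all $n\leq d$. Hence $X$ is a $d$-dimensional $LC^d$ compactum, and so is an ANR \cite[Chapter V]{Hu}.
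\end{proof}

\section{Hawaiian groups do not suffice in infinite dimensions}

Karimov and Repov\v{s} compactify the mapping telescope of a tower of Adams maps, and they detect noncontractibility by $K$-theory \cite{KR}. We follow that outline. Their bonding maps are nontrivial on homotopy groups, which is the reason that $\mch_\infty$ survives in their example. We use products to obtain bonding maps that are trivial on all homotopy groups and are still detected by $K$-theory.

Let $M^n=S^{n-1}\cup_3e^n$, and let $\widetilde K^*$ denote reduced complex $K$-theory. Then $\widetilde K^*(M^n)\neq0$. By a theorem of Adams \cite[Theorem 1.7]{Adams}, there are positive integers $q$ and $n_0$ such that, for every $n\geq n_0$, some based map $M^{n+q}\to M^n$ induces an isomorphism on $\widetilde K^*$.

\begin{lemma}\label{tower}
There is a sequence of based finite complexes and based maps
\[Y_1\xleftarrow{\ f_1\ }Y_2\xleftarrow{\ f_2\ }Y_3\longleftarrow\cdots\]
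such that $Y_k$ is $k$-connected, $\widetilde K^*(Y_1)\neq0$, and each $f_k$ is trivial on all homotopy groups and injective on $\widetilde K^*$.
\end{lemma}

\begin{proof}
Put $c_k=q(n_0+k+2)$. For $c=c_{k+1}$, let $\mu_k$ be the composite
\[M^c\times M^c\longrightarrow M^c\wedge M^c\longrightarrow M^c\wedge S^c=M^{2c},\]
where the second map collapses the bottom cell of the second factor. The wedge $M^c\vee M^c$ carries all the homotopy groups of the product and is collapsed by the first map. So $\mu_k$ is trivial on homotopy groups.

The first map has a stable right inverse, by the splitting of the suspension of a product. So does the second. Indeed, the next map in its cofibration sequence is three times the identity of $M^{2c}$, and this is stably null because $3$ is odd. Thus $\mu_k$ has a stable right inverse.

Since $2c_{k+1}-c_k$ is a positive multiple of $q$, a composite of Adams maps gives a map $A_k:M^{2c_{k+1}}\to M^{c_k}$ that is an isomorphism on $\widetilde K^*$. Let $Y_k$ be the product of $2^{k-1}$ copies of $M^{c_k}$, and let $f_k$ be the product of $2^{k-1}$ copies of $A_k\mu_k$. Then $Y_k$ is $k$-connected and $f_k$ is trivial on homotopy groups. The product of the copies of $\mu_k$ has a stable right inverse, so it is injective on $\widetilde K^*$. The product of the copies of $A_k$ is an isomorphism on $\widetilde K^*$ by the K\"unneth theorem \cite{Atiyah}. Hence $f_k$ is injective on $\widetilde K^*$.
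\end{proof}

Let $Y_0$ be a point and let $f_0:Y_1\to Y_0$ be the constant map. By successive simplicial approximation, we may assume that each $f_k$ is simplicial from a subdivision of $Y_{k+1}$ to $Y_k$. The union $T$ of the mapping cylinders of $f_0,f_1,\dots$ is then a connected locally finite polyhedron. It has a proper level function $\lambda:T\to[0,\infty)$ with $\lambda^{-1}(k)=Y_k$. For integers $a\leq b$, the block $T[a,b]=\lambda^{-1}([a,b])$ deformation retracts to $Y_a$.

Let $P=T\cup\{\infty\}$ be the one-point compactification. The sets $P_k=\lambda^{-1}([k,\infty))\cup\{\infty\}$ form a base of closed neighborhoods of $\infty$. Let $R_k\subseteq P_k$ be the arc from $Y_k$ to $\infty$ traced by the basepoints.

\begin{lemma}\label{tails}
For $k\geq0$ and $n\geq1$, the map $\pi_n(Y_k\cup R_k,\infty)\to\pi_n(P_k,\infty)$ is onto. Consequently, $\pi_n(P,\infty)=0$, and $\pi_n(P_{k+1},\infty)\to\pi_n(P_k,\infty)$ is trivial.
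\end{lemma}

\begin{proof}
Choose $m\geq\max\{k,n\}$ and put $A=T[k,m]\cup R_k$. For $k\leq a\leq b$, the pair $(T[a,b],T[a,b]\cap A)$ is $n$-connected. If $a\leq m$, this is because both spaces deformation retract to $Y_a$. If $a>m$, it is because $Y_a$ is $n$-connected and the subspace is an arc or a point.

Let $s:S^n\to P_k$ be a based map. As in \cite{BG}, we triangulate the open set $s^{-1}(T)$. We do this so finely that each simplex $\sigma$ is mapped into a block $T[a,b]$ with $b-a\leq2$, and we let $T(\sigma)$ be the smallest block containing $s(\sigma)$. Then $T(\tau)\subseteq T(\sigma)$ whenever $\tau$ is a face of $\sigma$. Induction over skeleta deforms the restriction of $s$ to $s^{-1}(T)$ into $A$, keeping the image of each $\sigma$ in $T(\sigma)$. This deformation changes levels by at most $2$. It therefore extends continuously to a deformation of $s$ that is stationary on $s^{-1}(\infty)$. Since $A$ deformation retracts to $Y_k\cup R_k$, the first assertion follows.

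For $k=0$, the space $Y_0\cup R_0$ is an arc, so $\pi_n(P,\infty)=0$. The inclusion of $Y_{k+1}\cup R_{k+1}$ in $P_k$ factors through $T[k,k+1]\cup R_k\simeq Y_k$ by a map corresponding to $f_k$. It is thus trivial on homotopy groups, and the first assertion for $k+1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
An element of $\mch_\infty(P,\infty)$ is represented by a sequence of based maps $s_i:S^{n_i}\to P$, with $n_i\geq1$, that clusters at $\infty$. Choose integers $k_i\to\infty$ such that $s_i$ has image in $P_{k_i}$. By Lemma \ref{tails}, $s_i$ has a based null-homotopy in $P_{k_i-1}$ if $k_i\geq1$, and in $P$ if $k_i=0$. These null-homotopies cluster at $\infty$, so they define a based null-homotopy on the shrinking wedge. Thus $\mch_\infty(P,\infty)=0$.

The space $P$ is the inverse limit of the finite complexes $P/P_k=T[0,k]/Y_k$, $k\geq1$. Since $T[0,k]$ is contractible, $P/P_k\simeq\Sigma Y_k$, and under these equivalences the bonding maps are $\Sigma f_k$. The continuity of $K$-theory on compact Hausdorff spaces gives
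\[\widetilde K^*(P)\cong\varinjlim_k\widetilde K^*(\Sigma Y_k).\]
By Lemma \ref{tower}, the first group in this system is nonzero and all the maps are injective. Hence $\widetilde K^*(P)\neq0$, and $P$ is not contractible.

Finally, $[0,\infty]$ is the one-point compactification of a ray and contracts to $\infty$ by a based homotopy. So any based map $P\to[0,\infty]$ induces an isomorphism between trivial groups $\mch_\infty$, and no such map is a homotopy equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{Atiyah} M. F. Atiyah, \emph{Vector bundles and the K\"unneth formula}, Topology 1 (1962), 245--248.

\bibitem{BM} M. G. Barratt and J. Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. 13 (1962), 293--297.

\bibitem{Brazas} J. Brazas, \emph{Sequential $n$-connectedness and infinite factorization in higher homotopy groups}, arXiv:2103.13456.

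\bibitem{BG} J. Brazas and P. Gillespie, \emph{Fundamental groups of reduced suspensions are locally free}, arXiv:2211.10499.

\bibitem{Brown} E. M. Brown, \emph{Proper homotopy theory in simplicial complexes}, in: Topology Conference, Lecture Notes in Math. 375, Springer, 1974, 41--46.

\bibitem{Eda} K. Eda, \emph{Homotopy types of one-dimensional Peano continua}, Fund. Math. 209 (2010), 27--42.

\bibitem{EKR} K. Eda, U. H. Karimov and D. Repov\v{s}, \emph{On the fundamental group of $\bbr^3$ modulo the Case--Chamberlin continuum}, Glas. Mat. 42 (2007), 89--94.

\bibitem{EK} K. Eda and K. Kawamura, \emph{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.

\bibitem{Geoghegan} R. Geoghegan, \emph{A note on the vanishing of $\lim^1$}, J. Pure Appl. Algebra 17 (1980), 113--116.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

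\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, 1965.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{KR} U. H. Karimov and D. Repov\v{s}, \emph{On noncontractible compacta with trivial homology and homotopy groups}, Proc. Amer. Math. Soc. 138 (2010), 1525--1531.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kent} C. Kent, \emph{Homotopy type of planar Peano continua}, Adv. Math. 326 (2018).

\bibitem{MS} S. Marde\v{s}i\'c and J. Segal, \emph{Shape Theory}, North-Holland, 1982.

\bibitem{Milnor} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.

\bibitem{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Paw} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

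\bibitem{Shelah} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem{Shrikhande} N. Shrikhande, \emph{Homotopy properties of decomposition spaces}, Fund. Math. 116 (1983), 119--124.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{Combinatorial homotopy. I}, Bull. Amer. Math. Soc. 55 (1949), 213--245.

\end{thebibliography}

\end{document}
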